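\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\newcommand{\setm}{\setminus}

\title[A short proof of the path decomposition theorem]
{Decompositions of edge-coloured infinite graphs into monochromatic paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C63, 05C70}
\keywords{edge colouring, transfinite path, vertex partition, uncountable graph}

\begin{document}

\begin{abstract}
D. T. Soukup showed that an infinite complete graph whose edges are coloured with finitely many colours splits into monochromatic paths, in the sense of Rado, of different colours. We give a short and self-contained proof, which also covers the almost complete graphs of Soukup's theorem.
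\end{abstract}
\maketitle

\section{Introduction}

A path in an edge-coloured graph is \emph{monochromatic} if its edges all receive the same colour. We are concerned with covering the vertices of an infinite graph by disjoint monochromatic paths, using each colour at most once. P. Erd\H os showed that this can be done for the complete graph on $\mathbb N$ with two colours, and R. Rado extended his result as follows.

\begin{theorem}[{\cite[Theorem 2]{R}}]\label{rado}
Colour the edges of an infinite graph $G=(V,E)$ with finitely many colours. If $A\subseteq V$ is countable and each vertex of $A$ has fewer than $|V|$ non-neighbours, then $A$ can be covered by disjoint monochromatic paths of different colours.
\end{theorem}

Finite complete graphs behave differently. For $r\le 3$, an $r$-edge coloured $K_n$ has a partition into at most $r$ monochromatic paths, if colours may be repeated \cite{GGy,Po}. Recent preprints give counterexamples for large $r$ \cite{LW} and for $r=4$ \cite{LiuWu}.

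Rado also defined paths of transfinite length (Definition \ref{path} below) and asked about uncountable complete graphs. M. Elekes, D. T. Soukup, L. Soukup and Z. Szentmikl\'ossy \cite{ESSS} settled the case of $\aleph_1$ vertices and two colours. D. T. Soukup \cite[Theorem 7.1]{S} then answered the question in full. His theorem is the case $A=V$ of the following statement, which is Theorem \ref{rado} without the countability assumption.

\begin{mainthm}
Colour the edges of an infinite graph $G=(V,E)$ with finitely many colours. If each vertex of $A\subseteq V$ has fewer than $|V|$ non-neighbours, then $A$ can be covered by disjoint monochromatic paths of different colours.
\end{mainthm}

C. B\"urger and M. Pitz \cite{BP} proved the analogue of Soukup's theorem for complete bipartite graphs, and along the way simplified the closing argument of \cite{S}. They still rely on the two main ingredients of \cite{S}: the proof that long monochromatic paths exist \cite[Section 5]{S} and a covering theorem for bipartite graphs \cite[Theorem 6.2]{S}. Our purpose is to prove Theorem \ref{main} from scratch, using only transfinite recursion and basic cardinal arithmetic. The elementary submodels, ultrafilters, $\lambda$-configurations and centered sets of \cite{S} are not needed, nor are the robust paths of \cite{BP}.

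After fixing notation in Section \ref{notsec}, we proceed in three steps. In Section \ref{pairsec} we pass to two large sets of vertices between which as few colours as possible are needed. The key point is that \emph{every} remaining colour then provides both short connecting paths and candidates for the limit vertices of a long path. In Section \ref{skelsec} we construct \emph{skeletons}, which look like paths at their limit vertices and are unconstrained elsewhere. Adding vertices to a skeleton is trivial, and this makes the induction on cardinals short. In Section \ref{mainsec} we complete disjoint skeletons of different colours to paths, all at the same time.

Several ideas come from the earlier papers. Minimizing the number of colours appears in \cite[Lemma 6.9]{S}, and Lemma \ref{min}(3) below is an elementary counterpart of the dichotomy in \cite[Lemma 5.8]{S}. Assembling a path of size $\lambda$ from $\cf(\lambda)$ shorter ones, whose colour is found by induction and the pigeonhole principle, is the plan of \cite[Lemma 4.6 and Theorem 5.10]{S}. Discarding colours one at a time follows \cite[Theorem 6.2]{S}. Our pairs are modelled on the form in which \cite{BP} states that theorem, and \cite[Section 4]{BP} also rebuilds a path around a fixed set of limit vertices. The simultaneous completion is a transfinite version of \cite[Lemma 2.3]{ESSS}. None of these results is assumed here.

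\section{Notations}\label{notsec}

Throughout, $G=(V,E)$ is a graph and $c:E\to r=\{0,\dots,r-1\}$ is a colouring with $r$ finite. For $v\in V$ and $i<r$, let $N(v,i)$ be the set of \emph{$i$-neighbours} of $v$, that is, of the vertices joined to $v$ by an edge of colour $i$. For $I\subseteq r$ put $N(v,I)=\bigcup_{i\in I}N(v,i)$. We write $[X]^\lambda$ for the family of subsets of $X$ of size $\lambda$. An element of a well ordered set is a \emph{limit} if it is not the first element and has no immediate predecessor.

\begin{definition}[Rado \cite{R}]\label{path}
A \emph{path of colour $i$} is a well ordered set of vertices in which consecutive elements are $i$-neighbours, and each limit has $i$-neighbours cofinally among its predecessors.
\end{definition}

As usual, the empty set and singletons are paths of any colour. We need one standard fact on disjoint refinements.

\begin{obs}\label{refine}
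Let $(D_t)_{t\in T}$ be a family of at most $\kappa$ infinite sets of size at most $\kappa$, where $|D_t|=\kappa$ for all but finitely many $t$. Then there are pairwise disjoint sets $D'_t\subseteq D_t$ with $|D'_t|=|D_t|$.
\end{obs}

\begin{proof}
We work in $\kappa$ stages. To \emph{serve} $t$ is to put an unused element of $D_t$ into $D'_t$. At stage $\xi$, serve every $t$ with $\xi<|D_t|<\kappa$, and at most one $t$ with $|D_t|=\kappa$, scheduled so that each index of the latter kind is served $\kappa$ times. Each stage uses finitely many elements, so fewer than $|D_t|$ elements have been used whenever $t$ is served.
\end{proof}

\section{Minimal pairs and connectivity}\label{pairsec}

The following notion describes what is left of an almost complete graph after some vertices and colours have been discarded.

\begin{definition}
Let $I\subseteq r$ and let $A,B\subseteq V$, not necessarily disjoint. We call $(A,B)$ an \emph{$I$-pair} if $\omega\le|A|\le|B|$ and
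\[
|B\setm N(a,I)|<|B|\quad\text{for all }a\in A.
\]
A \emph{subpair} of $(A,B)$ is a pair $(X,Y)$ with $X\in[A]^{|A|}$ and $Y\in[B]^{|B|}$. An $I$-pair is \emph{minimal} if none of its subpairs is a $J$-pair for any $J\subsetneq I$.
\end{definition}

There are no $\emptyset$-pairs. A subpair of an $I$-pair is an $I$-pair, and a subpair of a minimal $I$-pair is minimal. Since $I$ is finite, every $I$-pair has a subpair which is a minimal $J$-pair for some $J\subseteq I$.

\begin{lemma}\label{min}
Let $(X,Y)$ be a minimal $I$-pair and let $i\in I$.
\begin{enumerate}
\item Fewer than $|X|$ vertices $x\in X$ satisfy $|N(x,i)\cap Y|<|Y|$.
\item If two vertices $u,v\in V$ each have $|Y|$ many $i$-neighbours in $Y$, then they are joined by a finite path of colour $i$ whose inner vertices lie in $X\cup Y$.
\item If $|X|=|Y|=\lambda$, then there is $Z\subseteq X$ with $|Z|<\lambda$ such that fewer than $\lambda$ vertices of $Y$ have no $i$-neighbour in $Z$.
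\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X'$ be the set of these vertices. If $|X'|=|X|$, then the subpair $(X',Y)$ is an $(I\setm\{i\})$-pair, contrary to minimality.

(2) Apply (1) to the subpairs $(X,N(u,i)\cap Y)$ and $(X,N(v,i)\cap Y)$. As $X$ is infinite, some $x\in X$ is exceptional for neither, so it has $i$-neighbours $y\in N(u,i)\cap Y$ and $y'\in N(v,i)\cap Y$. The walk $u,y,x,y',v$ contains the required path.

(3) Write $X=\{x_\xi:\xi<\lambda\}$. If there is no such $Z$, then for each $\xi<\lambda$ there are $\lambda$ many vertices in $Y$ with no $i$-neighbour in $\{x_\eta:\eta\le\xi\}$. Recursively choose one of them, $y_\xi$, distinct from the earlier choices, and let $Y'=\{y_\xi:\xi<\lambda\}$. Then $N(x_\eta,i)\cap Y'\subseteq\{y_\xi:\xi<\eta\}$ for every $\eta<\lambda$. This contradicts (1) for the subpair $(X,Y')$.
\end{proof}

To apply (3) we need both sides to have the same size. This is arranged by the next lemma (compare \cite[Observation 5.4]{S}).

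\begin{lemma}\label{balance}
If $(A,B)$ is an $I$-pair and $|A|=\lambda$, then there is an $I$-pair $(X,Y)$ with $X\in[A]^\lambda$ and $Y\in[B]^\lambda$.
\end{lemma}

\begin{proof}
Let $D(a)=B\setm N(a,I)$. Well order $A$ so that $a\mapsto|D(a)|$ is non-decreasing, and let $X=\{x_\xi:\xi<\lambda\}$ list the first $\lambda$ elements in order. For $\xi<\lambda$ we have
\[
\Bigl|\bigcup_{\eta\le\xi}D(x_\eta)\Bigr|\le|\xi+1|\cdot|D(x_\xi)|<|B|,
\]
so we can recursively choose distinct vertices $y_\xi\in B\setm\bigcup_{\eta\le\xi}D(x_\eta)$. Let $Y=\{y_\xi:\xi<\lambda\}$. Then $Y\setm N(x_\eta,I)\subseteq\{y_\xi:\xi<\eta\}$ for all $\eta<\lambda$, so $(X,Y)$ is an $I$-pair.
\end{proof}

\section{The existence of monochromatic skeletons}\label{skelsec}

We now isolate the part of a path which concerns its limits.

\begin{definition}
An \emph{$i$-skeleton in $(X,Y)$} is a well ordered set $S$ of vertices such that
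\begin{enumerate}
\item the limits of $S$ lie in $Y$ and all other elements lie in $X$,
\item each limit has $i$-neighbours cofinally among its predecessors, and
\item each limit has an immediate successor, which is an $i$-neighbour of it.
\end{enumerate}
A \emph{gap} of $S$ is a pair $(u,v)$ of consecutive elements, neither of which is a limit.
\end{definition}

Both ends of a gap lie in $X$, and an infinite skeleton $S$ has $|S|$ gaps. An initial segment of a skeleton is a skeleton unless it has a last element which is a limit.

\begin{obs}\label{insert}
Let $S$ be an $i$-skeleton in $(X,Y)$. Obtain $S'$ by inserting a finite, possibly empty, sequence into each gap, where all inserted vertices are distinct and outside $S$.
\begin{enumerate}
\item If the inserted vertices lie in $X$, then $S'$ is an $i$-skeleton in $(X,Y)$.
\item If each gap $(u,v)$ becomes a finite path of colour $i$ from $u$ to $v$, then $S'$ is a path of colour $i$.
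\end{enumerate}
\end{obs}

\begin{proof}
The set $S'$ is well ordered and has the same limits as $S$. Each limit keeps its immediate successor, and its predecessors in $S$ are cofinal among its predecessors in $S'$. Both statements follow.
\end{proof}

\begin{theorem}\label{skel}
Every $I$-pair $(A,B)$ contains an $i$-skeleton of size $|A|$ for some $i\in I$.
\end{theorem}

\begin{proof}
We use induction on $\lambda=|A|$. If $\lambda=\omega$, order $A$ in type $\omega$. Let $\lambda>\omega$, and call a set \emph{small} if its size is less than $\lambda$. A union of fewer than $\cf(\lambda)$ small sets is small. By Lemma \ref{balance}, there are $X\in[A]^\lambda$, $Y\in[B]^\lambda$ and $J\subseteq I$ such that $(X,Y)$ is a minimal $J$-pair. All skeletons below are in $(X,Y)$.

First we choose the colour. There is $i\in J$ with the following property.
\begin{enumerate}
\item[(a)] For every small $F$ and every infinite cardinal $\mu<\lambda$, some $i$-skeleton of order type $\mu$ avoids $F$.
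\end{enumerate}
Otherwise, take a counterexample $F_j,\mu_j$ for each $j\in J$, and let $F=\bigcup_j F_j$ and $\mu=\max_j\mu_j$. Pick $X'\in[X\setm F]^\mu$. By the inductive hypothesis, the $J$-pair $(X',Y\setm F)$ contains a $j$-skeleton of size $\mu$ for some $j\in J$. Its initial segment of type $\mu_j$ avoids $F_j$, a contradiction.

Fix such an $i$. Call $Z\subseteq X$ \emph{dominating} if $Z$ is small and the vertices of $Y$ with no $i$-neighbour in $Z$ form a small set. For every small $F$ we have:
\begin{enumerate}
\item[(b)] Some dominating set avoids $F$.
\item[(c)] Given fewer than $\cf(\lambda)$ dominating sets, there are $i$-neighbours $y\in Y\setm F$ and $x\in X\setm F$ such that $y$ has an $i$-neighbour in each of these sets.
\end{enumerate}
Indeed, (b) is Lemma \ref{min}(3) for the subpair $(X\setm F,Y)$. For (c), use Lemma \ref{min}(1) to pick $x\in X\setm F$ with $\lambda$ many $i$-neighbours in $Y$. Those among them which are unsuitable as $y$ form a small set.

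By a \emph{block} we mean a small $i$-skeleton which has a last element and includes a dominating set.

\begin{claim}\label{block}
For every small $F$ and every infinite cardinal $\mu<\lambda$, some block of size at least $\mu$ avoids $F$.
\end{claim}

\begin{proof}
\textbf{Case 1:} $\lambda$ is a limit cardinal. By (b), take a dominating set $Z$ avoiding $F$. We may assume that $|Z|\le\mu$. Since $\mu^+<\lambda$, (a) gives an $i$-skeleton of type $\mu^+$ avoiding $F\cup Z$. Take its initial segment of type $\mu+2$ and insert the vertices of $Z$ into distinct gaps. By Observation \ref{insert}(1), the result is a block.

\textbf{Case 2:} $\lambda$ is a successor cardinal. We may assume that $\lambda=\mu^+$. Using (b) repeatedly, choose $\mu$ pairwise disjoint dominating sets avoiding $F$. Their union $Z$ has size $\mu$. By (a), take an $i$-skeleton of type $\mu$ avoiding $F\cup Z$, and insert the vertices of $Z$ into distinct gaps. The resulting $i$-skeleton $T$ still has type $\mu$, because each element has fewer than $\mu$ predecessors. As $\mu<\cf(\lambda)$, we can apply (c) to our dominating sets and obtain $y,x\notin F\cup T$. The vertex $y$ has $\mu$ many $i$-neighbours in $T$, so they are cofinal in $T$. Hence $T$ followed by $y,x$ is a block.
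\end{proof}

Fix infinite cardinals $\mu_\alpha<\lambda$, for $\alpha<\cf(\lambda)$, whose sum is $\lambda$. We build a well ordered set $S$ in $\cf(\lambda)$ steps, each of which appends a small set of unused vertices. In particular, the set of vertices used before any given step is small. Step $\alpha$ has two parts.
\begin{enumerate}[(i)]
\item If $\alpha$ is a nonzero limit ordinal, apply (c) to one dominating set from each earlier block $T_\beta$, $\beta<\alpha$. Append the resulting unused vertices $y_\alpha,x_\alpha$, in this order.
\item For every $\alpha$, append a block $T_\alpha$ of size at least $\mu_\alpha$ consisting of unused vertices, as given by Claim \ref{block}.
\end{enumerate}
Then $|S|=\lambda$. The limits of $S$ are the limits of the blocks and the vertices $y_\alpha$. Each $y_\alpha$ is followed by its $i$-neighbour $x_\alpha$, and it has an $i$-neighbour in every $T_\beta$ with $\beta<\alpha$, hence cofinally among its predecessors. So $S$ is an $i$-skeleton.
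\end{proof}

We will want to decide the colour of a skeleton before deciding where to put it.

\begin{lemma}\label{rich}
For every $I$-pair $(A,B)$ there are a subpair $(X,Y)$, a set $J\subseteq I$ and a colour $i\in J$ such that
\begin{enumerate}
\item $(X,Y)$ is a minimal $J$-pair,
\item every subpair of $(X,Y)$ contains an $i$-skeleton of size $|A|$, and
\item $|N(x,i)\cap Y|=|Y|$ for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with a subpair which is a minimal $J$-pair for some $J\subseteq I$. For each of its subpairs $(X,Y)$, let $K(X,Y)$ be the set of $j\in J$ such that $(X,Y)$ contains a $j$-skeleton of size $|A|$. This finite set is nonempty by Theorem \ref{skel}, and it can only shrink when we pass to a subpair. Choose $(X,Y)$ with $|K(X,Y)|$ least, and let $i\in K(X,Y)$. Then (1) and (2) hold. By Lemma \ref{min}(1), fewer than $|X|$ vertices violate (3), and deleting them from $X$ preserves (1) and (2).
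\end{proof}

\section{The main decomposition theorem}\label{mainsec}

It remains to distribute the vertices among the colours, place one skeleton for each colour that needs it, and fill the gaps.

\begin{theorem}\label{main}
Colour the edges of an infinite graph $G=(V,E)$ with finitely many colours. If each vertex of $A\subseteq V$ has fewer than $|V|$ non-neighbours, then $A$ can be covered by disjoint monochromatic paths of different colours.
\end{theorem}

\begin{proof}
Let $\kappa=|V|$ and let $c:E\to r$ be the colouring.

\medskip
\textbf{Step 1: distributing the vertices.}
We define $A_k\subseteq A$, $B_k\in[V]^\kappa$ and $I_k\subseteq r$ such that
\begin{equation}\label{inv}
|B_k\setm N(a,I_k)|<\kappa\quad\text{for all }a\in A_k,
\end{equation}
starting with $A_0=A$, $B_0=V$ and $I_0=r$. If $A_k$ is finite, we stop. Otherwise $(A_k,B_k)$ is an $I_k$-pair, and Lemma \ref{rich} gives a subpair $(X_k,Y_k)$ and a colour $i_k\in I_k$. Let
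\[
W_k=\{a\in A_k:|N(a,i_k)\cap Y_k|=\kappa\}.
\]
By Lemma \ref{rich}(3) we have $X_k\subseteq W_k\subseteq A_k$, so these three sets have the same size $\lambda_k$. Put
\[
A_{k+1}=A_k\setm W_k,\qquad B_{k+1}=Y_k,\qquad I_{k+1}=I_k\setm\{i_k\}.
\]
The vertices of $A_{k+1}$ have fewer than $\kappa$ many $i_k$-neighbours in $Y_k$, so \eqref{inv} is preserved.

If $I_k=\emptyset$, then \eqref{inv} forces $A_k=\emptyset$. Thus we stop at some $n\le r$, with $A_n$ finite and
\[
A=W_0\cup\dots\cup W_{n-1}\cup A_n.
\]
The colours $i_0,\dots,i_{n-1}$ are distinct and lie outside $I_n$.

We cover $A_n$ at once. By \eqref{inv} and the pigeonhole principle, there is a map $d:A_n\to I_n$ such that infinitely many $y\in B_n\setm A_n$ lie in $N(a,d(a))$ for all $a\in A_n$. For each $i\in I_n$, list the vertices of $d^{-1}(i)$ and put a new such $y$ between any two consecutive ones. This covers $A_n$ by disjoint finite paths, one of each colour in $I_n$. Let $F$ be the finite set of their vertices.

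\medskip
\textbf{Step 2: placing the skeletons.}
Apply Observation \ref{refine} to the family which consists of the following sets, for all $k<n$:
\[
X_k\setm F\ \text{ (listed twice)},\qquad Y_k\setm F,\qquad (N(w,i_k)\cap Y_k)\setm F\ \text{ for }w\in W_k.
\]
The refinements of the first copy of $X_k\setm F$ and of $Y_k\setm F$ form a subpair of $(X_k,Y_k)$. By Lemma \ref{rich}(2), it contains an $i_k$-skeleton $S_k$ of size $\lambda_k$. The sets $F,S_0,\dots,S_{n-1}$ are pairwise disjoint, and their union $S$ avoids all the other refinements. Therefore
\begin{equation}\label{room}
|X_k\setm S|=\lambda_k\quad\text{and}\quad|(N(w,i_k)\cap Y_k)\setm S|=\kappa
\end{equation}
for all $k<n$ and $w\in W_k$.

\begin{claim}\label{link}
If $k<n$, $U\subseteq V$ and $|U\setm S|<\lambda_k$, then any two vertices of $W_k$ are joined by a finite path of colour $i_k$ with no inner vertex in $U$.
\end{claim}

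\begin{proof}
The equalities \eqref{room} remain true with $U$ in place of $S$. So $(X_k\setm U,Y_k\setm U)$ is a subpair of the minimal pair $(X_k,Y_k)$, and each vertex of $W_k$ has $\kappa$ many $i_k$-neighbours in $Y_k\setm U$. Apply Lemma \ref{min}(2) to this subpair.
\end{proof}

\textbf{Step 3: filling the gaps.}
For $k<n$, enumerate the gaps of $S_k$ without repetition as $(g_{\xi,k})_{\xi<\lambda_k}$, and $W_k$ as $(w_{\xi,k})_{\xi<\lambda_k}$. We go through the indices $(\xi,k)$ in lexicographic order and insert finitely many vertices into $g_{\xi,k}$.

At stage $(\xi,k)$, write $g_{\xi,k}=(u,v)$ and $w=w_{\xi,k}$, so that $u,v,w\in W_k$. Let $U$ consist of $S$ and all vertices inserted so far. There have been at most $n\cdot|\xi+1|<\lambda_k$ stages, so $|U\setm S|<\lambda_k$.
\begin{itemize}
\item If $w\in U$, use Claim \ref{link} to join $u$ to $v$ by a path with no inner vertex in $U$.
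\item If $w\notin U$, use Claim \ref{link} to join $u$ to $w$ by a path $Q$ with no inner vertex in $U$, and then to join $w$ to $v$ by a path with no inner vertex in $U\cup Q$. Since $u,v\in U$, the two paths meet only in $w$, and we concatenate them.
\end{itemize}
In both cases we have a finite path of colour $i_k$ from $u$ to $v$ whose inner vertices lie outside $U$. Insert these vertices into the gap.

By Observation \ref{insert}(2), this process turns each $S_k$ into a path $P_k$ of colour $i_k$. No vertex is used twice, so $P_0,\dots,P_{n-1}$ and the finite paths from Step 1 are pairwise disjoint, and their colours are different. Their union consists of $S$ and the inserted vertices. It includes $A_n$, and it contains each $w_{\xi,k}$, since that vertex either was in $U$ at stage $(\xi,k)$ or was inserted at that stage. Hence the paths cover $A$.
\end{proof}

For $A=V$ the paths partition the vertex set, which is \cite[Theorem 7.1]{S}.

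\section{Open problems}

Two questions close \cite{S}. The first, on balanced complete bipartite graphs, was settled in \cite{BP}. We do not know the answer to the second.

\begin{prob}[{\cite[Problem 8.2]{S}}]
Does ZFC prove that there is an infinite cardinal $\kappa$ such that every colouring of the edges of $K_\kappa$ with countably many colours has a monochromatic path of size $\kappa$? Which is the least such cardinal?
\end{prob}

Our proof of Theorem \ref{skel} does not apply to such colourings. It uses the finiteness of the set of colours both to find a minimal pair and to find a single colour satisfying (a).

\begin{thebibliography}{9}

\bibitem{BP}
C.~B\"urger and M.~Pitz.
\newblock Partitioning edge-coloured infinite complete bipartite graphs into monochromatic paths.
\newblock {\em Israel J. Math.}, 238:479--500, 2020. arXiv:1808.09836.

\bibitem{ESSS}
M.~Elekes, D.~T. Soukup, L.~Soukup, and Z.~Szentmikl\'ossy.
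\newblock Decompositions of edge-colored infinite complete graphs into monochromatic paths.
\newblock {\em Discrete Math.}, 340(8):2053--2069, 2017. arXiv:1502.04955.

\bibitem{GGy}
L.~Gerencs\'er and A.~Gy\'arf\'as.
\newblock On Ramsey-type problems.
\newblock {\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 10:167--170, 1967.

\bibitem{LW}
H.~Li and L.~Wang.
\newblock Superlinear lower bounds for monochromatic path partitions.
\newblock Preprint, arXiv:2608.09895, 2026.

\bibitem{LiuWu}
Z.~Liu and C.~Wu.
\newblock Four-colour counterexamples for monochromatic path partitions.
\newblock Preprint, arXiv:2611.06362, 2026.

\bibitem{Po}
A.~Pokrovskiy.
\newblock Partitioning edge-coloured complete graphs into monochromatic cycles and paths.
\newblock {\em J. Combin. Theory Ser. B}, 106:70--97, 2014.

\bibitem{R}
R.~Rado.
\newblock Monochromatic paths in graphs.
\newblock {\em Ann. Discrete Math.}, 3:191--194, 1978.

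\bibitem{S}
D.~T. Soukup.
\newblock Decompositions of edge-coloured infinite complete graphs into monochromatic paths II.
\newblock {\em Israel J. Math.}, 221:235--273, 2017. arXiv:1507.06187.

\end{thebibliography}

\end{document}
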